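# Coverage of Rydberg Atom Quantum Receiver Arrays Under Coherent Distortion: Exact Limits and Ceiling-Free Combining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg atomic quantum receivers (RAQRs) become nonlinear at the field strengths of dense networks. The existing coverage analysis truncates the atomic response at third order and treats the distortion as spatially white noise. It predicts that a large enough array reaches any coverage target. This paper removes both simplifications. For an arbitrary atomic response, we derive a post-combining SINR expression with a proven error bound. For the cubic response, we obtain its coverage probability in integral form, with an error that vanishes for weak nonlinearity and for large arrays. The analysis shows that, with amplitude-modulated symbols, maximum ratio combining (MRC) has a finite SINR ceiling, which we determine exactly. For a saturating response, no fixed element-wise linearizer removes this ceiling. We then construct a combiner that does remove it, using a known reference field and no knowledge of the response. Its coverage tends to one at every base station density. For the cubic response, the same limit is reached without the reference.

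## I. Introduction

An RAQR senses a radio-frequency field through highly excited atoms and reads the result out optically [1], [2]. It offers low noise, but its linear range is finite. In a cellular uplink, nearby users can drive the atoms beyond that range, so network coverage depends on the nonlinear part of the response.

Xia et al. [1] gave what is, to our knowledge, the only stochastic-geometry analysis of this effect. They expand the response to third order, approximate the input as Gaussian given the serving distance, and treat the Bussgang distortion as white noise unrelated to the combiner. They then approximate the Gamma-distributed channel gain. No error bound accompanies these steps. The resulting effective noise does not depend on the array size $M$, so the predicted coverage tends to one as $M$ grows.

Work on conventional arrays shows that this treatment can fail. Mollén et al. [3] showed that amplifier distortion is spatially correlated and can limit the SINR of large arrays. Björnson et al. [4] computed the mean MRC distortion for a cubic amplifier with Gaussian symbols and equal user powers. It contains a term linear in $M$, which they found negligible when many comparable users are active. Jacobsson et al. [5] observed a related loss of amplitude information with one-bit converters. These are single-cell studies and do not give a coverage law. In a Poisson network, a few users dominate the received power, so the correlated term need not be small.

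Existing remedies address other settings. The distortion-aware combiner of [4] needs the covariance matrix of the received signal. Digital compensation for RAQRs, including inverse-response methods and the recent band-limited reconstruction of Fang et al. [6], treats a single receiving element with a calibrated response.

This paper analyzes the network of [1] by conditioning on the transmitted symbols, which makes the array input exactly Gaussian. The main contributions are as follows.

- **SINR with a proven error.** Theorem 1 replaces the SINR of [1] by an expression that includes the coherent distortion. It applies to the untruncated response and has an explicit error bound for every $M\ge4$.
- **Coverage probability and its exact limit.** Theorems 2 and 3 bound the coverage error and evaluate the coverage without a Gamma approximation. Theorem 4 gives the large-array limit, which differs from that of [1].
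- **Limit of element-wise compensation.** Theorem 5 shows that the ceiling survives every fixed element-wise linearizer when the response saturates.
- **Ceiling-free combining.** Theorem 6 and Proposition 1 give receivers whose coverage tends to one using only the serving-link channel. Their SINR grows at least linearly in $M$ when the Bussgang gain does not vanish on the operating range.

Several tools are borrowed. Lemma 1 is Bussgang's identity [7] applied with the symbols fixed, and symbol-dependent Bussgang gains also appear in [8]. Theorem 3 extends the recursion of Yu et al. [9]. Theorem 6 builds on the fact that least squares with Gaussian regressors preserves coefficient ratios under an unknown nonlinearity [10], [11], and on Fieller's pivot for ratios [12].

**Notation:** Bold letters denote vectors and matrices, and $(\cdot)^H$ is the Hermitian transpose. $\mathcal{CN}(0,q)$ is the circular Gaussian law with variance $q$, and $\delta_{nl}$ is the Kronecker delta. $\Pi_L$ is the projection of $\mathbb C$ onto the disc of radius $L$.

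Section II gives the signal model. Section III analyzes MRC coverage, and Section IV removes the ceiling. Section V treats special cases, and Section VI concludes. All results are analytical.

## II. Signal Model of RAQR

### A. All-Order Baseband Response

Let $V(\Omega)$ be the quasi-static detector voltage at Rabi frequency $\Omega$, as derived in [1], [2]. Let $\Omega_\ell$ be the Rabi frequency of the local oscillator and $\mu=\mu_{34}/\hbar$. Over one beat period, an input envelope $u$ sweeps the Rabi frequency along $\Omega(|u|,\phi)$. This curve is $\Omega_\ell+\mu|u|\cos\phi$ in [1], and $\big|\Omega_\ell+\mu|u|e^{j\phi}\big|$ without the strong-oscillator approximation. Either may be used below.

Keeping the first harmonic, element $m$ outputs

$$
v_m=f(u_m)+w_m,\qquad f(u)=\frac{u}{\pi|u|}\int_0^{2\pi}V\big(\Omega(|u|,\phi)\big)\cos\phi\,d\phi, \tag{1}
$$

where $w_m\sim\mathcal{CN}(0,\sigma_w^2)$ is independent photodetection noise with $\sigma_w^2>0$. The probe coherence has modulus at most $1/2$, so $V$ and $f$ are bounded. Truncation at third order gives the *cubic model* of [1],

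$$
f(u)=c_1u+c_3|u|^2u,\qquad c_1\neq0. \tag{2}
$$

To cover both (1) and (2), we assume only that $f(u)=\psi(|u|^2)u$, where $\psi$ is measurable, has polynomial growth, and is not almost everywhere zero. We call $f$ linear if $\psi$ is almost everywhere constant.

### B. Bussgang Functions

For $\xi\sim\mathcal{CN}(0,q)$, define the gain and the distortion variance

$$
\kappa(q)=\frac{\mathbb E[f(\xi)\xi^*]}{q}=\frac1{q^2}\int_0^\infty x\psi(x)e^{-x/q}dx,\qquad \sigma_d^2(q)=\mathbb E|f(\xi)-\kappa(q)\xi|^2. \tag{3}
$$

The function $\kappa$ is analytic on $(0,\infty)$. By uniqueness of the Laplace transform, it is not identically zero, and it is constant only if $f$ is linear. For the cubic model, $\kappa(q)=c_1+2c_3q$ and $\sigma_d^2(q)=2|c_3|^2q^3$ [1].

## III. Stochastic-Geometry Analysis

### A. Network Model

We use the uplink model of [1]. The serving distance $R_0$ has density

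$$
f_{R_0}(r)=2\pi\lambda_b r\,e^{-\pi\lambda_b(r^2-d_0^2)},\qquad r\ge d_0>0 .
$$

Given $R_0=r$, the interferers form a Poisson process of density $\lambda_u>0$ outside the disc of radius $r$. Let $\Phi$ denote $R_0$ together with the interferer positions.

With path loss $Ct^{-\alpha}$, $\alpha>2$, and field conversion factor $K$, the serving user is received with power $b_0=K^2P_0CR_0^{-\alpha}$. An interferer at distance $t_i$ is received with power $b_i=b(t_i)$, where $b(t)=K^2P_uCt^{-\alpha}$. The array input is

$$
\mathbf u=\sqrt{b_0}\,\mathbf g_0s_0+\mathbf z,\qquad \mathbf z=\sum_{i\ge1}\sqrt{b_i}\,\mathbf g_is_i, \tag{4}
$$

with independent $\mathbf g_i\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$. We write $S_k=\sum_{i\ge1}b_i^k$ and $T=b_0+S_1$.

The symbols $\mathbf s=(s_0,s_1,\dots)$ are i.i.d. with unit power and finite moments, and their law is invariant under rotation by $90^\circ$. Let $\mu_k=\mathbb E|s_0|^k$ and $\eta=\mu_6-\mu_4^2\ge0$. We call the symbols *amplitude-modulated* if $\eta>0$, which means that $|s_0|$ takes at least two nonzero values. Gaussian symbols have $(\mu_4,\eta)=(2,2)$, and 16-QAM has $(1.32,\,0.2176)$.

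Let $\mathcal H$ denote $\Phi$ together with all fading vectors, and let $\|Y\|_{\mathcal H}^2=\mathbb E[|Y|^2\mid\mathcal H]$. The SINR and the normalized error of a decision variable $Y$ are

$$
\mathrm{SINR}(Y)=\frac{|\mathbb E[Ys_0^*\mid\mathcal H]|^2}{\|Y\|_{\mathcal H}^2-|\mathbb E[Ys_0^*\mid\mathcal H]|^2},\qquad
\mathsf e(Y)=\frac1{\sqrt{1+\mathrm{SINR}(Y)}}=\min_c\|s_0-cY\|_{\mathcal H}. \tag{5}
$$

This is the usual instantaneous SINR, and it equals that of [1] when $f$ is linear. For MRC, let $\gamma=\mathrm{SINR}(\mathbf g_0^H\mathbf v)$ and $p_{\rm cov}(\theta)=\mathbb P[\gamma>\theta]$.

### B. Symbol-Conditioned Linearization and SINR

Define the instantaneous powers $Q_I=\sum_{i\ge1}b_i|s_i|^2$ and $Q=b_0|s_0|^2+Q_I$.

**Lemma 1 (Conditional Input Distribution).** *Given $\Phi$ and $\mathbf s$, the pairs $(g_{0m},u_m)$ are i.i.d. and jointly Gaussian, with $u_m\sim\mathcal{CN}(0,Q)$. Moreover,*

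$$
\mathbb E[g_{0m}^*f(u_m)\mid\Phi,\mathbf s]=\sqrt{b_0}\,s_0\,\kappa(Q). \tag{6}
$$

*Proof:* See Appendix A. ∎

All elements therefore share the gain $\kappa(Q)$, which changes from symbol to symbol. Summing over the array cannot average out this change. Its weighted mean and variance are

$$
\bar\kappa=\mathbb E\big[|s_0|^2\kappa(Q)\mid\Phi\big],\qquad \nu=\mathbb E\big[|s_0|^2|\kappa(Q)-\bar\kappa|^2\mid\Phi\big]. \tag{7}
$$

For the cubic model, substituting $\kappa(Q)=c_1+2c_3Q$ gives

$$
\bar\kappa=c_1+2c_3(\mu_4b_0+S_1),\qquad \nu=4|c_3|^2\big(\eta b_0^2+(\mu_4-1)S_2\big). \tag{8}
$$

The part of the distortion that does average out is described by

$$
d_m=f(u_m)-\kappa(Q)u_m,\qquad \zeta_m=g_{0m}^*\big[(\kappa(Q)-\bar\kappa)z_m+d_m\big],\qquad \Delta=\mathbb E[|\zeta_1|^2\mid\Phi].
$$

As in [1], let $H_0=\|\mathbf g_0\|^2\sim\Gamma(M,1)$ and $I=\sum_{i\ge1}b_iG_i$. The variables $G_i=|\mathbf g_0^H\mathbf g_i|^2/H_0$ are i.i.d. $\exp(1)$ and independent of $H_0$.

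**Theorem 1 (SINR With an Error Bound).** *Let*

$$
\tilde\gamma=\frac{|\bar\kappa|^2b_0H_0}{|\bar\kappa|^2I+\sigma_w^2+\sigma_d^2(T)+Mb_0\nu}. \tag{9}
$$

*For every response $f$ and every $M\ge4$,*

$$
\mathbb E\left[\Big|\tfrac1{\sqrt{1+\gamma}}-\tfrac1{\sqrt{1+\tilde\gamma}}\Big|\;\middle|\;\Phi\right]\le\epsilon_M\triangleq\frac{\sqrt\Delta+\sqrt{b_0\nu+\sigma_d^2(T)}}{\sqrt{(M-3)\,b_0\,(|\bar\kappa|^2+\nu)}}, \tag{10}
$$

*where $\epsilon_M=\infty$ if the denominator vanishes.*

*Proof:* See Appendix A. ∎

Expression (9) has the form of [1, Thm. 1], with two changes. The gain and the white distortion depend on the realized geometry. More importantly, the denominator contains $Mb_0\nu$, which grows as fast as the signal. As a check, take Gaussian symbols and $n$ users of equal power $b_0$. Then $Mb_0\nu=4M|c_3|^2b_0^3(n+1)$, which is the term linear in $M$ found in [4].

### C. Coverage Probability

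Let $\tilde p(\theta)=\mathbb P[\tilde\gamma>\theta]$ and $\bar\epsilon_M=\mathbb E\min\{1,\epsilon_M\}$.

**Theorem 2 (Coverage Error).** *For every $f$ and every $M\ge4$,*

$$
\int_0^\infty\frac{|p_{\rm cov}(\theta)-\tilde p(\theta)|}{2(1+\theta)^{3/2}}\,d\theta\le\bar\epsilon_M. \tag{11}
$$

*For the cubic model with amplitude-modulated symbols,*

$$
\bar\epsilon_M\le c\,\frac{\min\{1,|c_3/c_1|\,b_{\max}\}}{\sqrt{M-3}}, \tag{12}
$$

*where $b_{\max}=K^2P_0Cd_0^{-\alpha}$ and $c<\infty$ depends only on the network and the symbol law.*

*Proof:* See Appendix B. ∎

The weight in (11) is a probability density on thresholds. The error is thus at most of order $|c_3/c_1|/\sqrt M$, and it is $O(M^{-1/2})$ however strong the nonlinearity is.

We next evaluate $\tilde p$ for the cubic model. Fix $R_0=r$, and put $\tau=\theta/b_0$ and $k(x)=c_1+2c_3(\mu_4b_0+x)$. Define

$$
A(x)=\frac{\tau\left[\sigma_w^2+2|c_3|^2(b_0+x)^3+4M\eta|c_3|^2b_0^3\right]}{|k(x)|^2},\qquad B(x)=\frac{4M\theta(\mu_4-1)|c_3|^2}{|k(x)|^2}.
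$$

With $A=A(x)$ and $B=B(x)$, let

$$
\pi_n(b)=e^{-Bb^2}\sum_{l=0}^n\frac{(Bb^2)^l}{l!}\,\frac{(\tau b)^{n-l}}{(1+\tau b)^{n-l+1}},
$$

$$
a_n=(\delta_{n1}-\delta_{n0})A+2\pi\lambda_u\int_r^\infty\left[e^{-j\omega b(t)}\pi_n(b(t))-\delta_{n0}\right]t\,dt,
$$

$$
\ell_0=e^{a_0},\qquad \ell_n=\frac1n\sum_{l=1}^n l\,a_l\,\ell_{n-l}. \tag{13}
$$

**Theorem 3 (Network Coverage Probability).** *For the cubic model,*

$$
\tilde p(\theta)=\int_{d_0}^\infty f_{R_0}(r)\int_0^\infty\frac1{2\pi}\int_{-\infty}^\infty e^{j\omega x}\sum_{n=0}^{M-1}\ell_n(x,\omega)\,d\omega\,dx\,dr. \tag{14}
$$

*Proof:* See Appendix C. ∎

**Theorem 4 (Exact MRC Ceiling).** *Let $f$ be nonlinear and the symbols amplitude-modulated. Then $\nu>0$ almost surely and, as $M\to\infty$,*

$$
\gamma\to\gamma_\infty\triangleq|\bar\kappa|^2/\nu<\infty\quad\text{in probability}. \tag{15}
$$

*Hence $p_{\rm cov}(\theta)\to\mathbb P[\gamma_\infty>\theta]$ at every continuity point of this limit. For the cubic model,*

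$$
\gamma_\infty=\frac{|c_1+2c_3(\mu_4b_0+S_1)|^2}{4|c_3|^2\big(\eta b_0^2+(\mu_4-1)S_2\big)}. \tag{16}
$$

*Proof:* See Appendix D. ∎

**Remark 1 (Comparison with the white-distortion model).** The SINR of [1, Thm. 1] tends to infinity with $M$. Its coverage error, measured as in (11), therefore tends to $\mathbb E[(1+\gamma_\infty)^{-1/2}]>0$, whereas the error of (14) tends to zero. The step that fails is the use of white distortion *conditional on the serving channel*. The constellation, which [1] leaves unspecified, also matters. For constant-modulus symbols, $Q=T$ and $\nu=0$, so the coherent term is absent.

## IV. Removing the Ceiling

Throughout this section, the symbols are amplitude-modulated.

### A. Element-Wise Linearization

A natural remedy is to invert the response at each element before combining. Any such receiver, including one with weights that depend on the local channel, has the form

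$$
Y=\frac1M\sum_{m=1}^M\varphi(g_{0m},v_m). \tag{17}
$$

**Theorem 5 (Ceiling of Element-Wise Receivers).** *Let $f$ be bounded, as in (1). Let $\varphi$ be measurable with polynomial growth. It may depend on $\Phi$ but not on $M$. Fix $\Phi$, and suppose that $Y_\infty=\mathbb E[\varphi(g_{01},v_1)\mid\Phi,\mathbf s]$ is not almost surely zero. Then $\mathrm{SINR}(Y)$ converges in probability to a finite limit.*

*Proof:* See Appendix D. ∎

A good linearizer may raise the ceiling considerably, but it cannot remove it. The next two receivers avoid the form (17) by estimating the common gain $\kappa(Q)$ from the whole array.

### B. Reference-Aided Combining

Add a known field $\sqrt{b_p}\,\mathbf p$ to the input (4), where $b_p>0$ and $\mathbf p\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$ is independent of everything else. It could be injected alongside the local oscillator of each vapor cell. We include $\mathbf p$ in $\mathcal H$ and assume that it does not leak to other base stations.

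The reference passes through the same gain as the desired signal, so a ratio cancels that gain. With $\mathbf G=[\mathbf g_0,\mathbf p]$, the receiver computes

$$
\begin{bmatrix}\beta_0\\ \beta_p\end{bmatrix}=(\mathbf G^H\mathbf G)^{-1}\mathbf G^H\mathbf v,\qquad \hat s=\Pi_L\!\left(\sqrt{\frac{b_p}{b_0}}\,\frac{\beta_0}{\beta_p}\right). \tag{18}
$$

This takes $O(M)$ operations per symbol. It uses no knowledge of $f$, $\sigma_w^2$, or the interferers.

**Theorem 6 (Ceiling-Free Combining).** *Let $|s_i|\le L$.*

*(a) For every response $f$, all densities, and every $\theta$, $\mathbb P[\mathrm{SINR}(\hat s)>\theta]\to1$ as $M\to\infty$.*

*(b) Fix $\Phi$, and suppose that $\kappa$ has no zero on $[b_p,\,b_p+L^2T]$. With $N(q)=(\sigma_w^2+\sigma_d^2(q))/|\kappa(q)|^2$, define*

$$
\Xi=\mathbb E\left[\Big(\frac1{b_0}+\frac{|s_0|^2}{b_p}\Big)\big(Q_I+N(b_p+Q)\big)\;\middle|\;\Phi\right]. \tag{19}
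$$

*Then, uniformly in $\theta$,*

$$
\frac{\mathbb P[\mathrm{SINR}(\hat s)\le\theta\mid\Phi]}{1+\theta}\le\mathbb E[|\hat s-s_0|^2\mid\Phi]\le\frac{\Xi}{M}+O(M^{-6/5}). \tag{20}
$$

*Proof:* See Appendix E. ∎

The function $N$ has the form of the effective noise in [1]. Receiver (18) thus makes the distortion average out over the array, as [1] assumed for MRC. The price is the factor $1+b_0|s_0|^2/b_p$ and a higher drive level.

**Remark 2 (Scope of the conditions).** If $V$ is a strictly monotone function of $|\Omega|$, the condition in (b) holds for every $\Phi$. Pairing $\phi$ with $\pi-\phi$ in (1) shows that $\psi$ has one sign, and so does $\kappa$ by (3). Part (a) also extends to Gaussian symbols. For fixed $L$, its proof shows that the mean-square error tends to $\mathbb E|\Pi_L(s_0)-s_0|^2$, so it suffices to let $L$ grow slowly with $M$.

### C. Reference-Free Combining

For the cubic model, the output power alone identifies $Q$. The noiseless output power at input power $q$ is

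$$
P(q)=|c_1|^2q+4\,\mathrm{Re}(c_1^*c_3)\,q^2+6|c_3|^2q^3 .
$$

It is strictly increasing, because

$$
P'(q)\ge|c_1|^2-8|c_1||c_3|q+18|c_3|^2q^2\ge|c_1|^2/9. \tag{21}
$$

**Proposition 1 (Power-Normalized MRC).** *For the cubic model with $|s_i|\le L$, let*

$$
\hat Q=P^{-1}\!\left(\max\Big\{\frac{\|\mathbf v\|^2}{M}-\sigma_w^2,\,0\Big\}\right),\qquad \hat s=\Pi_L\!\left(\frac{\mathbf g_0^H\mathbf v}{M\sqrt{b_0}\,\kappa(\hat Q)}\right),
$$

*with $\hat s=0$ if $\kappa(\hat Q)=0$. Then the coverage probability tends to one for all densities and thresholds. If $\kappa$ has no zero on $[0,L^2T]$, then $\mathbb E[|\hat s-s_0|^2\mid\Phi]=O(1/M)$.*

*Proof:* See Appendix E. ∎

This receiver uses exactly the hardware and the channel knowledge assumed in [1].

## V. Special Cases

### A. Linear Receiver

If $c_3=0$, then $\epsilon_M=0$, so (9) is exact. The coefficients $A$ and $B$ no longer depend on $x$, and the two inner integrals in (14) reduce to $\sum_{n<M}\ell_n$ at $\omega=0$. This recovers the exact linear result of [9].

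### B. Arrays of Any Size

The coherent distortion also limits small arrays.

**Proposition 2 (Finite-Array Bound).** *For the cubic model, let $X_i=b_iH_0^{-1}\sum_m|g_{0m}|^2|g_{im}|^2$. For every $M\ge1$ and almost every realization,*

$$
\gamma\le\frac{\big|c_1+c_3\big(\mu_4X_0+2\sum_{i\ge1}X_i\big)\big|^2}{|c_3|^2\big(\eta X_0^2+4(\mu_4-1)\sum_{i\ge1}X_i^2\big)}. \tag{22}
$$

*Proof:* See Appendix F. ∎

As $M$ grows, $X_0\to2b_0$ and $X_i\to b_i$, and these values turn (22) into (16). For a single Gaussian user and weak nonlinearity, the signal-to-distortion ratio of [1] exceeds (22) by the factor $H_0(X_0/b_0)^2$, which is asymptotically $4M$.

### C. Dense Deployment

Take the dense setting of [1], with $\alpha=4$, $P_0=P_u=1$ W, $d_0=10$ m, $\lambda_b=\lambda_u=10^{-3}\,\mathrm m^{-2}$ and $|c_3/c_1|=281$. We use the cubic model as given there. We add three assumptions that [1] does not fix: Gaussian symbols, a compressive response ($c_3/c_1<0$), and the free-space intercept. The last gives $K^2C=1/(2\pi c\varepsilon_0)\approx59.96$ in SI units, with $c$ here the speed of light.

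Put $y=|c_1|/(2|c_3|b_0)\approx r^4/33700$ and $X=S_1/b_0$. Dropping $S_2$ in (16) gives $\gamma_\infty\le(y-2-X)^2/2$. For $10\le r\le21.5$, we have $y<2+\sqrt{20}$, so $\gamma_\infty<10$ whenever $X<y+2.47$.

By Campbell's theorem, $X$ has mean $\pi\lambda_ur^2$ and variance $\pi\lambda_ur^2/3$. On this range of $r$, the mean is at most $y+0.02$ and the variance is at most $0.49$. Cantelli's inequality gives

$$
\mathbb P[\gamma_\infty<10\mid r]\ge1-\frac{0.49}{0.49+2.45^2}>0.92 .
$$

Also, $\mathbb P[R_0\le21.5]>0.679$. At a threshold of 10 dB, Theorem 4 therefore yields

$$
\limsup_{M\to\infty}p_{\rm cov}\le0.38 .
$$

The model of [1] predicts the limit one. MRC does not attain that limit, but receiver (18) with a slowly growing $L$ does.

## VI. Conclusion

This paper has given a coverage analysis of RAQR arrays with a proven error bound and the exact large-array limit. The limiting impairment is a symbol-dependent gain shared by all elements. It caps the SINR of MRC and, for a saturating response, of every fixed element-wise linearizer. Estimating this gain across the array removes the cap.

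The results assume a quasi-static response, independent Rayleigh fading, and a perfectly known serving channel. The bound (10) can be loose for small, strongly driven arrays, and Theorem 6 does not imply that receiver (18) beats MRC at small $M$. An exact finite-array coverage law and a reference-free counterpart of Theorem 6 for the untruncated response are left open.

## Appendix A: Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* Given $\Phi$ and $\mathbf s$, each pair $(g_{0m},u_m)$ is a linear image of the Gaussian variables $(g_{im})_{i\ge0}$, which are independent across $m$. Since $\mathbb E[g_{0m}u_m^*]=\sqrt{b_0}s_0^*$,

$$
g_{0m}=\frac{\sqrt{b_0}\,s_0^*}{Q}\,u_m+\xi_m, \tag{23}
$$

where $\xi_m\sim\mathcal{CN}(0,Q_I/Q)$ is independent of $u_m$. Conjugating, multiplying by $f(u_m)$ and averaging gives (6). ∎

*Proof of Theorem 1.* By (5), $\mathsf e(Y)$ is the distance from the unit vector $s_0$ to the complex line through $Y$. The orthogonal projectors onto two lines differ in operator norm by the sine of the angle between the lines. Hence

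$$
|\mathsf e(Y)-\mathsf e(Y')|\le\frac{\|Y-Y'\|_{\mathcal H}}{\|Y'\|_{\mathcal H}}. \tag{24}
$$

Let $Y=\mathbf g_0^H\mathbf v$. Substituting $f(u_m)=\kappa(Q)u_m+d_m$ gives $Y=Y^\circ+\sum_m\zeta_m$, where

$$
Y^\circ=\underbrace{H_0\sqrt{b_0}\,\bar\kappa s_0}_{Y_1}+\underbrace{H_0\sqrt{b_0}\,(\kappa(Q)-\bar\kappa)s_0}_{Y_2}+\underbrace{\bar\kappa\,\mathbf g_0^H\mathbf z}_{Y_3}+\underbrace{\mathbf g_0^H\mathbf w}_{Y_4}.
$$

These four terms are orthogonal given $\mathcal H$. By (7), $Y_2$ is orthogonal to $s_0$. The symmetry $s_0\to-s_0$ makes $Y_3$ orthogonal to $s_0$ and to $Y_2$. The noise is independent of the rest. The squared norms are $H_0^2b_0|\bar\kappa|^2$, $H_0^2b_0\nu$, $|\bar\kappa|^2H_0I$ and $\sigma_w^2H_0$. In particular,

$$
\|Y^\circ\|_{\mathcal H}\ge H_0\sqrt{b_0(|\bar\kappa|^2+\nu)}. \tag{25}
$$

*The remainder.* Given $\Phi$ and $\mathbf s$, the $\zeta_m$ are i.i.d., and they have zero mean by (6). Hence $\mathbb E[\|Y-Y^\circ\|_{\mathcal H}^2\mid\Phi]=M\Delta$. Since $\mathbb EH_0^{-2}=1/((M-1)(M-2))$, the Cauchy–Schwarz inequality gives

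$$
\mathbb E\left[\frac{\|Y-Y^\circ\|_{\mathcal H}}{H_0}\;\middle|\;\Phi\right]\le\sqrt{\frac{M\Delta}{(M-1)(M-2)}}\le\sqrt{\frac{\Delta}{M-3}}. \tag{26}
$$

*The comparison variable.* Let $\tilde Y=Y_1+\sqrt{M/H_0}\,Y_2+Y_3+Y_4+Y_5$, where $Y_5$ is an auxiliary, conditionally independent, zero-mean noise of variance $H_0\sigma_d^2(T)$. By orthogonality, $\mathrm{SINR}(\tilde Y)=\tilde\gamma$, and

$$
\frac{\|\tilde Y-Y^\circ\|^2_{\mathcal H}}{H_0^2}=\Big(1-\sqrt{M/H_0}\Big)^2b_0\nu+\frac{\sigma_d^2(T)}{H_0}.
$$

We have $\mathbb EH_0^{-1}=1/(M-1)$, and $\mathbb E\sqrt{M/H_0}\ge1$ by Jensen's inequality. The conditional mean of the right side is therefore at most $(b_0\nu+\sigma_d^2(T))/(M-1)$.

Now apply (24) to $(Y,Y^\circ)$ and to $(\tilde Y,Y^\circ)$. Adding the two bounds and using (25) and (26) gives (10). ∎

## Appendix B: Proof of Theorem 2

For random variables $U,U'$ in $[0,1]$,

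$$
\int_0^1\big|\mathbb P[U<y]-\mathbb P[U'<y]\big|\,dy\le\mathbb E|U-U'| .
$$

Take $U=(1+\gamma)^{-1/2}$ and $U'=(1+\tilde\gamma)^{-1/2}$, and substitute $y=(1+\theta)^{-1/2}$. Theorem 1 then gives (11).

For the cubic model, $d_m=c_3(|u_m|^2-2Q)u_m$. Given $\Phi$ and $\mathbf s$, the Gaussian moments give $\mathbb E|d_m|^2=2|c_3|^2Q^3$ and $\mathbb E|u_md_m|^2=8|c_3|^2Q^4$. With (23),

$$
\mathbb E|g_{0m}d_m|^2=|c_3|^2Q^2\big(8b_0|s_0|^2+2Q_I\big)\le8|c_3|^2Q^3 .
$$

Writing $\bar Q=\mu_4b_0+S_1\le\mu_4T$, we obtain

$$
\Delta\le|c_3|^2\,\mathbb E\big[8(Q-\bar Q)^2Q_I+16Q^3\mid\Phi\big].
$$

Minkowski's inequality gives $\mathbb E[Q^3\mid\Phi]\le\mu_6T^3$. Together with (8) and $S_2\le T^2$, this bounds the numerator of (10) by $c'|c_3|T^{3/2}$, where $c'$ depends only on the symbol law.

In the denominator, $\nu\ge4\eta|c_3|^2b_0^2$ always holds. If $|c_3/c_1|T\le1/(4\mu_4)$, then also $|\bar\kappa|\ge|c_1|/2$. The two cases give

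$$
\epsilon_M\le\frac{c''\min\{1,|c_3/c_1|T\}\,(T/b_0)^{3/2}}{\sqrt{M-3}}\le\frac{c''\min\{1,|c_3/c_1|b_{\max}\}\,(T/b_0)^{5/2}}{\sqrt{M-3}}.
$$

Given $R_0=r$, the $n$th cumulant of $S_1/b_0$ is $2\pi\lambda_ur^2(P_u/P_0)^n/(n\alpha-2)$. Since $R_0$ has a Gaussian tail, $T/b_0$ has finite moments of all orders. This proves (12). ∎

## Appendix C: Proof of Theorem 3

Condition on $R_0=r$. For constants $A,B\ge0$, let

$$
J_{A,B}=A+\sum_{i\ge1}\big(\tau b_iG_i+Bb_i^2\big),\qquad \bar F(y)=e^{-y}\sum_{n<M}\frac{y^n}{n!}.
$$

By (8) and (9), $\tilde\gamma>\theta$ if and only if $H_0>J_{A(S_1),B(S_1)}$, provided $k(S_1)\neq0$. The conditional coverage is therefore $\mathbb E\bar F(J_{A(S_1),B(S_1)})$.

First hold $A$ and $B$ fixed, and write $J=J_{A,B}$. For $|z|<1$,

$$
\mathbb E_G\big[e^{-(1-z)(\tau bG+Bb^2)}\big]=\frac{e^{-(1-z)Bb^2}}{1+(1-z)\tau b}=\sum_n\pi_n(b)z^n .
$$

The generating functional of the Poisson process gives

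$$
\mathbb E\big[e^{-j\omega S_1-(1-z)J}\big]=\exp\Big(\sum_na_nz^n\Big)=\sum_n\ell_nz^n,
$$

where differentiating in $z$ yields the recursion (13). Comparing coefficients shows that $\sum_{n<M}\ell_n=\mathbb E[e^{-j\omega S_1}\bar F(J)]$.

This transform is integrable in $\omega$. For $n\ge1$, $a_n$ is bounded in $\omega$, because $\pi_n(b)=O(b)$. Since $\pi_0$ is decreasing and at most one,

$$
\mathrm{Re}\,a_0\le-2\pi\lambda_u\,\pi_0(b(r))\int_r^\infty\big(1-\cos\omega b(t)\big)\,t\,dt .
$$

The substitution $y=|\omega|b(t)$ shows that the last integral grows like $|\omega|^{2/\alpha}$. These bounds are locally uniform in $(A,B)$. With $A=B=\tau=0$, the same argument shows that $S_1$ has a density $f_{S_1}$, so $k(S_1)\ne0$ almost surely.

Fourier inversion now gives, for almost every $x$,

$$
\frac1{2\pi}\int e^{j\omega x}\sum_{n<M}\ell_n\,d\omega=f_{S_1}(x)\,\mathbb E[\bar F(J_{A,B})\mid S_1=x].
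$$

Both sides are continuous in $(A,B)$. Using a countable dense set of pairs, we can take the exceptional null set to be independent of $(A,B)$. We may therefore set $A=A(x)$ and $B=B(x)$. Integrating over $x$ and $r$ gives (14). ∎

## Appendix D: Proofs of Theorems 4 and 5

We use Lévy's theorem [13]: a convergent series of independent random variables has an atom only if the product of the largest atom probabilities of its terms is positive. When $\eta>0$, the infinitely many terms $b_i|s_i|^2$ have a common largest atom probability below one. Hence $Q_I$ has no atoms given $\Phi$.

It follows that *an analytic function on $(0,\infty)$ that vanishes at $Q_I$ with positive probability is identically zero*, since otherwise its zeros are countable.

*Proof of Theorem 4.* If $\nu=0$, then $\kappa(b_0|s_0|^2+Q_I)=\bar\kappa$ almost surely on $\{s_0\ne0\}$. Since $s_0$ and $Q_I$ are independent given $\Phi$, the fact above makes $\kappa$ constant. Then $f$ is linear, a contradiction.

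Thus $\nu>0$ and $\epsilon_M\to0$. In (9), $H_0/M\to1$, and the law of $I$ does not depend on $M$. Hence $\tilde\gamma\to|\bar\kappa|^2/\nu$ in probability, and (10) transfers this limit to $\gamma$. Equation (16) follows from (8). ∎

*Proof of Theorem 5.* Let $\bar\varphi(g,u)=\mathbb E_w\varphi(g,f(u)+w)$. Since $f$ is bounded, $|\bar\varphi(g,u)|\le D(g)$ for all $u$, where $D$ is a polynomial in $|g|$. We have $Y_\infty=h(s_0,Q_I)$, where

$$
h(s,q)=\mathbb E_g\int_{\mathbb C}\bar\varphi(g,u)\,\frac{e^{-|u-\sqrt{b_0}sg|^2/q}}{\pi q}\,du,\qquad g\sim\mathcal{CN}(0,1).
$$

The summands in (17) are i.i.d. given $\Phi$ and $\mathbf s$, with bounded variance. Hence $\mathbb E[\|Y-Y_\infty\|_{\mathcal H}^2\mid\Phi]=O(1/M)$, and (24) gives $\mathsf e(Y)\to\mathsf e(Y_\infty)$. The limiting SINR is finite unless $Y_\infty=cs_0$ almost surely for some $c\ne0$.

Suppose that this is the case. The function $h(s,\cdot)$ is holomorphic on $\mathrm{Re}\,q>0$. So for almost every $s$, $h(s,q)=cs$ for all $q>0$. By symmetry of the symbol law, we can choose $s\ne0$ such that this holds for both $s$ and $-s$. Then

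$$
2|cs|=|h(s,q)-h(-s,q)|\le\mathbb E_g\Big[D(g)\,\big\|\mathcal{CN}(\sqrt{b_0}sg,q)-\mathcal{CN}(-\sqrt{b_0}sg,q)\big\|_{1}\Big],
$$

where $\|\cdot\|_1$ is the $L^1$ distance between the two densities. This distance is at most two and tends to zero as $q\to\infty$. Dominated convergence gives $cs=0$, a contradiction. ∎

## Appendix E: Proofs of Theorem 6 and Proposition 1

By (5), $(1+\mathrm{SINR}(\hat s))^{-1}\le\|\hat s-s_0\|_{\mathcal H}^2$. Markov's inequality then gives the first inequality in (20). It remains to bound mean-square errors.

*Proof of Theorem 6.* Condition on $\Phi$ and $\mathbf s$. Write $\kappa=\kappa(b_p+Q)$, $\mathbf d=f(\mathbf u)-\kappa\mathbf u$ and $\boldsymbol\beta^\circ=\kappa\,[\sqrt{b_0}s_0,\sqrt{b_p}]^T$. Then

$$
\mathbf v=\mathbf G\boldsymbol\beta^\circ+\mathbf n,\qquad\mathbf n=\kappa\mathbf z+\mathbf d+\mathbf w .
$$

The regression (23) applies equally to $p_m$ and $z_m$, so $d_m$ is uncorrelated with $g_{0m}$, $p_m$ and $z_m$. Thus $\mathbf G^H\mathbf n$ is a sum of $M$ i.i.d. zero-mean vectors, and

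$$
\Sigma\triangleq\mathbb E|n_m|^2=|\kappa|^2Q_I+\sigma_d^2(b_p+Q)+\sigma_w^2 .
$$

*Part (a).* By the law of large numbers, $\boldsymbol\beta-\boldsymbol\beta^\circ=(\mathbf G^H\mathbf G)^{-1}\mathbf G^H\mathbf n\to\mathbf 0$. By Appendix D, $\kappa\ne0$ almost surely. Hence $\hat s\to\Pi_L(s_0)=s_0$, and bounded convergence gives $\mathbb E|\hat s-s_0|^2\to0$.

*Part (b), the pivot.* Put $t=\sqrt{b_0/b_p}\,s_0$ and $\rho=\sqrt{1+|t|^2}$, and define

$$
\mathbf x=(t\mathbf g_0+\mathbf p)/\rho,\qquad\mathbf y=(\mathbf g_0-t^*\mathbf p)/\rho .
$$

These are independent standard Gaussian vectors, and $\mathbf u=\rho\sqrt{b_p}\,\mathbf x+\mathbf z$. So $\mathbf y$ is independent of $(\mathbf x,\mathbf v)$, whatever $f$ is.

Write the least-squares fit as $\beta_x\mathbf x+\beta_y\mathbf y$, and let $\mathbf P$ project onto the orthogonal complement of $\mathbf x$. Then

$$
\beta_0-t\beta_p=\rho\beta_y,\qquad\beta_y=\frac{\mathbf y^H\mathbf P\mathbf v}{\|\mathbf P\mathbf y\|^2},\qquad \mathbf P\mathbf v=\mathbf P\mathbf n .
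$$

Given $(\mathbf x,\mathbf v)$, the vector $\mathbf P\mathbf y$ is standard Gaussian in dimension $M-1$. Therefore

$$
\mathbb E|\beta_y|^2=\frac{\mathbb E\|\mathbf P\mathbf n\|^2}{(M-1)(M-2)}\le\frac{\Sigma}{M-3}. \tag{27}
$$

*Part (b), the denominator.* For $0<\delta<1$, let $\mathcal E$ be the event $|\beta_p-\kappa\sqrt{b_p}|\le\delta|\kappa|\sqrt{b_p}$. Since $\Pi_L$ is nonexpansive and fixes $s_0$, on $\mathcal E$ we have

$$
|\hat s-s_0|^2\le\frac{\rho^2|\beta_y|^2}{(1-\delta)^2\,b_0|\kappa|^2}. \tag{28}
$$

If $\mathcal E$ fails, then either $\|\mathbf G^H\mathbf G-M\mathbf I\|_F>M/2$ or $\|\mathbf G^H\mathbf n\|>\delta|\kappa|\sqrt{b_p}\,M/2$. Each norm is that of a sum of $M$ i.i.d. zero-mean terms $\boldsymbol\xi_m$, and such sums satisfy $\mathbb E\|\sum_m\boldsymbol\xi_m\|^4\le3M^2\,\mathbb E\|\boldsymbol\xi_1\|^4$.

The power $b_p+Q$ lies in a compact interval on which $|\kappa|$ is bounded below. So $\mathbb P[\mathcal E^c]\le c_\Phi\delta^{-4}M^{-2}$, with $c_\Phi<\infty$ independent of $\mathbf s$. On $\mathcal E^c$, the error is at most $2L$. Combining this with (27) and (28), and averaging over $\mathbf s$, gives

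$$
\mathbb E[|\hat s-s_0|^2\mid\Phi]\le\frac{\Xi}{(1-\delta)^2(M-3)}+\frac{4L^2c_\Phi}{\delta^4M^2}.
$$

Taking $\delta=M^{-1/5}$ proves (20). ∎

*Proof of Proposition 1.* Let $Z=\mathbf g_0^H\mathbf v/(M\sqrt{b_0})$, $\kappa=\kappa(Q)$ and $\hat\kappa=\kappa(\hat Q)$. Nonexpansiveness gives $|\hat\kappa||\hat s-s_0|\le|Z-s_0\hat\kappa|$. Since $|s_0|\le L$ and $|\hat s-s_0|\le2L$,

$$
|\kappa||\hat s-s_0|\le|Z-s_0\kappa|+3L|\hat\kappa-\kappa| .
$$

By (21),

$$
|\hat\kappa-\kappa|\le\frac{18|c_3|}{|c_1|^2}\left|\frac{\|\mathbf v\|^2}{M}-\sigma_w^2-P(Q)\right| .
$$

Given $\Phi$ and $\mathbf s$, both $Z-s_0\kappa$ and the last difference are averages of $M$ i.i.d. zero-mean terms. Their variances are uniformly bounded, because $Q\le L^2T$. Hence, for some $c_\Phi<\infty$,

$$
\mathbb E[|\hat s-s_0|^2\mid\Phi,\mathbf s]\le\min\Big\{4L^2,\ \frac{c_\Phi}{M|\kappa(Q)|^2}\Big\}.
$$

Since $\kappa(Q)\ne0$ almost surely, dominated convergence gives the first claim. The second is immediate. ∎

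## Appendix F: Proof of Proposition 2

Condition on $\mathcal H$ and on all the moduli $|s_i|$. By invariance under $90^\circ$ rotations, $s_is_ls_k^*s_0^*$ has zero mean unless $\{i,l\}=\{k,0\}$ as multisets. Expanding (2) and summing over the elements gives

$$
\mathbb E\big[\mathbf g_0^H\mathbf v\,s_0^*\mid\mathcal H,(|s_i|)_i\big]=\sqrt{b_0}\,H_0|s_0|^2W,\qquad W=c_1+c_3X_0|s_0|^2+2c_3\sum_{i\ge1}X_i|s_i|^2 .
$$

So $\sqrt{b_0}H_0s_0W$ is the orthogonal projection of $\mathbf g_0^H\mathbf v$ onto the variables of the form $s_0$ times a function of the moduli. This subspace contains $s_0$. The projection therefore preserves the correlation with $s_0$ and does not increase the norm, which gives $\gamma\le\mathrm{SINR}(s_0W)$.

Under the symbol law weighted by $|s_0|^2$, the variable $|s_0|^2$ has mean $\mu_4$ and variance $\eta$. Each $|s_i|^2$ with $i\ge1$ has mean one and variance $\mu_4-1$, and all these variables are independent. The quantity $\mathrm{SINR}(s_0W)$ is the squared modulus of the mean of $W$ divided by its variance under this law, which is (22). ∎
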